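\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathrm{k}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title[Semisimple group actions on $\A^3$ and $\A^4$ in characteristic $p$]{Actions of semisimple groups on affine spaces of dimension three and four in positive characteristic}
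\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the linearization problem for connected semisimple groups in dimensions three and four, over an algebraically closed field of characteristic $p>0$.
For $p\geq3$, every action of such a group on $\A^3$ is linearizable.
For every $p$, the group $\SL_2$ has non-linearizable actions on $\A^4$, in contrast with Panyushev's theorem in characteristic zero.
These actions depend on infinitely many parameters, even if one requires a unique fixed point with a given semisimple tangent representation.
We classify, biregularly and birationally, all actions of $\SL_2$ on $\A^4$ that admit a non-constant equivariant morphism to the standard representation.
Some of them have no principal orbit type and are not birational to any linear action.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

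\subsection{Aim and scope}
We work over an algebraically closed field $\kk$ of characteristic $p>0$.
The linearization problem, which goes back to Kambayashi~\cite{Kam79}, asks whether an action of a reductive group on $\A^n$ becomes linear after a polynomial change of coordinates.
Our subject is the case of connected semisimple groups in small dimension.

In characteristic zero, the answer for these groups is positive when $n=3$, by Kraft and Popov~\cite{KP85}, and when $n=4$, by Panyushev~\cite{Pan84}; see also \cite{KR14,Fre21}.
Schwarz~\cite{Sch89} and Knop~\cite{Kno91} found counterexamples in higher dimension.

In positive characteristic, there are two further sources of counterexamples.
First, a non-split extension of the trivial module gives an action by affine transformations without fixed point~\cite{KP85}.
Modules of dimension at most $p$ are semisimple~\cite{Jan97}, so this requires $n\geq p$.
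Second, Asanuma~\cite{Asa87} constructed threefolds $Z$ with $Z\times\A^1\simeq\A^4$, and Gupta~\cite{Gup14} proved that $Z\not\simeq\A^3$ for suitable members of this family.
The action of $\SL_2$ on the second factor of $Z\times\A^2\simeq\A^5$ has fixed locus $Z$, so it is not linearizable.

This leaves dimensions three and four.
To our knowledge, both were open, apart from the affine examples in characteristics $2$ and $3$.
We prove that the theorem of Kraft and Popov holds if and only if $p\neq2$, and that Panyushev's theorem fails for every $p$.

\subsection{Main results}
We use the following notions to compare actions.

\begin{definition}
Let $H$ be an algebraic group.
Two $H$-varieties are \emph{equivalent} (resp.\ \emph{birationally equivalent}) if there is an equivariant isomorphism (resp.\ birational map) between them.
An $H$-variety $X$ is
\begin{itemize}
\item \emph{linearizable} if it is equivalent to an $H$-module;
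\item \emph{stably linearizable} if $X\times W$ is linearizable for some $H$-module $W$;
\item \emph{birationally linearizable} if it is birationally equivalent to an $H$-module.
\end{itemize}
\end{definition}

In dimension three, our result covers all connected reductive groups that do not act through a torus.

\begin{theoremA}[{see Section~\ref{proof:A} for the proof}]\label{th:A}
Assume that $p\geq3$ and $n\leq3$.
Let $H$ be a connected reductive group acting on $\A^n$.
If the derived subgroup of $H$ acts nontrivially, then the action is linearizable.
\end{theoremA}

The assumption on $p$ is needed.
In characteristic $2$, an action of $\SL_2$ on $\A^3$ can have any finite number of fixed points (Example~\ref{ex:char2}).

We now pass to dimension four.
Let $V$ be the standard representation of $\SL_2$, and let $V^{(e)}$ be its $e$-th Frobenius twist.
Given $e\geq1$, $q=p^e$ and $\lambda=(\lambda_0,\ldots,\lambda_{e-1})\in\kk[t]^e$, consider the hypersurface
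\[
X_\lambda=\Bigl\{(x,y,u,v,t)\in\A^5 \Bigm| x^qv-y^qu+\sum_{i=0}^{e-1}\lambda_i(t)\,(xy)^{q-p^i}=t\Bigr\}.
\]
In Section~\ref{sec:construction} we define an action of $\SL_2$ on $X_\lambda$ for which $t$ is invariant and $(x,y)\colon X_\lambda\to V$ is equivariant.
For $\lambda=0$, it is the linear action on $V\oplus V^{(e)}$.

\begin{theoremA}[{see Section~\ref{proof:B} for the proof}]\label{th:B}
Let $e\geq1$, $q=p^e$ and $\lambda\in\kk[t]^e$.
\begin{enumerate}
\item\label{B1} The variety $X_\lambda$ is isomorphic to $\A^4$.
\item\label{B2} If $\lambda(0)=0$, then $X_\lambda$ has exactly one fixed point, and the tangent representation there is $V\oplus V^{(e)}$.
\item\label{B3} The $\SL_2$-variety $X_\lambda$ is linearizable if and only if either $\lambda=0$, or $q=3$ and $\lambda$ is constant.
\item\label{B4} Assume that $\lambda\neq0$, and that $q\neq3$ or $\lambda(0)=0$. Then $X_\lambda$ is not stably linearizable.
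\end{enumerate}
\end{theoremA}

\begin{example}
Let $p\geq5$, $e=1$ and $\lambda_0=1$.
Then $x,y,u,v$ are coordinates on $X_\lambda$.
The normalizer of the diagonal torus acts as on $V\oplus V^{(1)}$, and
\[
\begin{bmatrix}1&s\\0&1\end{bmatrix}\cdot(x,y,u,v)
=\Bigl(x+sy,\ y,\ u+s^pv+\frac{(x+sy)^{p-1}-x^{p-1}}{y},\ v\Bigr).
\]
This action is defined over $\F_p$ and is not stably linearizable.
\end{example}

The next theorem characterizes these actions intrinsically and decides when two of them are equivalent.

\begin{theoremA}[{see Section~\ref{proof:C} for the proof}]\label{th:C}
An action of $\SL_2$ on $\A^4$ admits a non-constant equivariant morphism to $V$ if and only if it is equivalent to $V\oplus\kk^2$, to $V\oplus V$, or to some $X_\lambda$.

Moreover, let $\lambda\in\kk[t]^e$ and $\mu\in\kk[t]^{e'}$, with $e,e'\geq1$, and set $q=p^e$.
\begin{enumerate}
\item\label{C1} The $\SL_2$-varieties $X_\lambda$ and $X_\mu$ are birationally equivalent if and only if $e=e'$ and there exist $a\in\kk(t)^*$ and a M\"obius transformation $\gamma\in\PGL_2(\kk)$ such that
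\begin{equation}\label{eq:relation}
\frac{\lambda_i(t)}{t}=a^{2(q-p^i)}\,\frac{\mu_i(\gamma(t))}{\gamma(t)}
\qquad\text{for } i=0,\ldots,e-1.
\end{equation}
\item\label{C2} For every $m\geq0$, the $\SL_2$-varieties $X_\lambda\times\A^m$ and $X_\mu\times\A^m$, with trivial action on $\A^m$, are equivalent if and only if $e=e'$ and \eqref{eq:relation} holds with $a\in\kk^*$ and $\gamma(t)=ct$ for some $c\in\kk^*$.
\end{enumerate}
\end{theoremA}

For fixed $e$, the equivalence classes are thus the orbits of a two-dimensional torus in the infinite-dimensional space $\kk[t]^e$.
We also obtain the following consequences.

\begin{corollaryA}[{see Section~\ref{proof:D} for the proof}]\label{cor:D}
\leavevmode
\begin{enumerate}
\item\label{D1} The least $n$ for which some connected semisimple group has a non-linearizable action on $\A^n$ is $4$ if $p\geq3$, and $2$ if $p=2$.
\item\label{D2} For every $p$, there is an action of $\SL_2$ on $\A^4$ such that the orbits in a dense open subset have pairwise non-conjugate stabilizers, all isomorphic to $(\Z/p\Z)^2$. This action is not birationally linearizable.
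\end{enumerate}
\end{corollaryA}

\subsection{Brief overview of the proofs}
Section~\ref{sec:prelim} collects what we need on fixed loci, attracting sets, and equivariant morphisms to spaces of binary forms.

Section~\ref{sec:dim3} treats $\A^3$.
Smith theory for the quaternion subgroup of $\SL_2$ gives a fixed point.
The attracting set of the diagonal torus is then a surface.
Its equation defines an equivariant morphism to the space of linear or quadratic binary forms, from which we read off the linearization.

Section~\ref{sec:dim4} constructs the actions on $X_\lambda$.
They exist because each monomial $(xy)^{q-p^i}$ is invariant modulo $(x^q,y^q)$.
Up to duality and Frobenius powers, these classes are the invariant vectors described by Blanc and Terpereau in \cite[\S2.3]{BT26}.
The technique of combining such invariants for several powers of $p$ to obtain moduli appears in \cite[\S3.5]{BT26}, for $\mathbb{P}^1$-bundles over Hirzebruch surfaces.

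Section~\ref{sec:classification} compares the actions through their stabilizers, which are finite subgroup schemes of $\G_a$ varying with $t$.
Miyanishi's results on $\G_a$-actions on surfaces show that the list in Theorem~\ref{th:C} is complete.

\subsection{Comparison with characteristic zero}
Besides Panyushev's theorem, two other classical results fail for the varieties $X_\lambda$.
Kraft and Schwarz~\cite{KS92} proved that complex reductive actions on affine space with one-dimensional quotient and given tangent representation have finite-dimensional moduli.
Our actions have quotient $\A^1$, but their moduli are infinite-dimensional.
Richardson~\cite{Ric72} proved that a reductive action on a smooth affine variety has a principal orbit type.
Counterexamples in characteristic $p$, including some with finite unipotent stabilizers, were given by Martin~\cite[Example~8.3]{Mar15}.
Corollary~\ref{cor:D}\eqref{D2} shows that the same failure occurs on $\A^4$.

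When every $\lambda_i$ is a scalar multiple of $t$, the morphism $X_\lambda\to V$ is an equivariant vector bundle of rank two.
Its equation then has the shape used by Masuda, Moser-Jauslin and Petrie~\cite{MMP91} to describe Schwarz's bundles for the group $\mathrm{O}_2$.

\subsection{Toward a classification of all actions on \texorpdfstring{$\A^4$}{A4}}
Theorem~\ref{th:C} assumes the existence of a non-constant equivariant morphism to $V$.
We do not classify the remaining actions on $\A^4$.
In particular, we do not know whether $\PGL_2$ has a non-linearizable action on $\A^4$ when $p\geq5$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Varieties are irreducible and algebraic groups are smooth.
Kernels, stabilizers and fibers are taken in the scheme-theoretic sense, unless we say otherwise.
We write $G=\SL_2$ and
\[
d_a=\begin{bmatrix}a&0\\0&a^{-1}\end{bmatrix},\qquad
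n_s=\begin{bmatrix}1&s\\0&1\end{bmatrix},\qquad
\omega=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\]
Let $T=\{d_a\}$, $U=\{n_s\}$, $B=TU$ and $N=T\cup\omega T$.
We denote by $T[r]\subseteq T$ the subgroup scheme $a^r=1$.
The homomorphism $\Fr^e\colon G\to G$ raises all entries to the power $p^e$.

A function $f$ on a $G$-variety has \emph{$T$-degree} $m$ if $f(d_a\cdot\xi)=a^mf(\xi)$ for all $a$ and $\xi$.

Let $V_m=\kk[c,d]_m$ be the space of binary forms of degree $m$, with the action $(g\cdot P)(c,d)=P((c,d)g)$.
We write the elements of $V=V_1$ and $V_2$ as
\[
xc+yd\qquad\text{and}\qquad xc^2+zcd+yd^2.
\]
Thus $G$ acts on $V$ by multiplication on the column $(x,y)$.
For $m=1,2$, the function $y$ on $V_m$ is $U$-invariant of $T$-degree $-m$, and $x=\pm\, y\circ\omega$ has $T$-degree $m$.
On $V_2$, the function $z$ has $T$-degree $0$, and $z\circ\omega=-z$.
The module $V_2$ is simple if $p\geq3$.

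\subsection{Fixed loci and attracting sets}
We recall three known results.

\begin{lemma}[{\cite[Proposition~A.8.10]{CGP15}}]\label{lem:smooth}
Let a linearly reductive group scheme $D$ act on a smooth variety $X$.
Then $X^D$ is smooth, and $T_o(X^D)=(T_oX)^D$ for each $o\in X^D$.
In particular, if $D$ acts trivially on $T_oX$, then it acts trivially on $X$.
\end{lemma}

\begin{theorem}[{Smith theory; \cite{Sym04}, \cite[\S7]{Ser09}}]\label{th:smith}
Let $\ell\neq p$ be a prime, and let a finite $\ell$-group $P$ act on $X=\A^n$.
Then $X^P$ has the same \'etale cohomology with coefficients in $\F_\ell$ as a point.
In particular, $X^P$ is nonempty and connected.
\end{theorem}

If $G$ acts on $X=\A^n$, the same conclusion holds for $X^T$.
Indeed, the union of the groups $T[\ell^j]$ is dense in $T$, so $X^T=X^{T[\ell^j]}$ for large $j$.
If $p\geq3$, the finite $2$-groups $\langle T[2^j],\omega\rangle$ show in the same way that $X^N\neq\varnothing$.

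\begin{theorem}[{Bia{\l}ynicki-Birula, \cite[Theorem~4.1]{BB73}}]\label{th:BB}
Let $T$ act on a smooth affine variety $X$, with $X^T$ nonempty and connected.
Let $X^+$ be the set of points $\xi$ for which $r(\xi)=\lim_{a\to0}d_a\cdot\xi$ exists.
Then $X^+$ is a smooth closed subvariety, and $r\colon X^+\to X^T$ is a locally trivial $T$-equivariant bundle.
Its fiber is the positive weight part of the tangent space of $X$ at a point of $X^T$.
\end{theorem}

Assume that the action extends to $G$.
Since $d_an_sd_a^{-1}=n_{a^2s}$, the variety $X^+$ is $B$-stable and $r$ is $U$-invariant.
Since $X$ contains no complete curve, we also have $X^+\cap\omega X^+=X^T$ as sets.

\subsection{Equivariant morphisms to binary forms}
The next two lemmas are standard; we include their short proofs.

\begin{lemma}\label{lem:covariant}
Let $f\neq0$ be a $U$-invariant regular function of $T$-degree $-m$ on a $G$-variety $X$.
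Then $m\geq0$, and there is a unique equivariant morphism $\pi\colon X\to V_m$ such that $f(\xi)=\pi(\xi)(0,1)$ for all $\xi\in X$.
\end{lemma}

\begin{proof}
The second row $(c,d)$ of a matrix identifies $U\backslash G$ with $\A^2\setminus\{0\}$.
Hence the function $(g,\xi)\mapsto f(g\cdot\xi)$ is a polynomial in $c,d$ whose coefficients are regular functions on $X$.
It is homogeneous of degree $m$, because the second row of $d_ag$ is $a^{-1}(c,d)$.
Thus $m\geq0$.
This polynomial defines an equivariant morphism $\pi$, and it is the only possible choice.
\end{proof}

\begin{lemma}\label{lem:fiber}
Let $X$ be a normal affine $G$-variety, and let $\pi=(x,y)\colon X\to V$ be an equivariant morphism such that $\pi^{-1}(0)$ has codimension at least $2$.
Set $Y=\pi^{-1}(1,0)$.
\begin{enumerate}
\item We have $\kk[X][x^{-1}]\simeq\kk[Y][x^{\pm1},y]$.
\item The $G$-variety $X$ is determined up to equivalence by the $U$-variety $Y$.
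If $U$ acts trivially on $Y$, then $X$ is equivalent to $V\times Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first column of a matrix identifies $G/U$ with $V\setminus\{0\}$, and the group of lower triangular matrices with $\{x\neq0\}$.
The second identification gives (1).
The first gives $X\setminus\pi^{-1}(0)\simeq G\times^UY$.
By normality, $\kk[X]$ is the ring of regular functions on this open subset.
This gives (2).
\end{proof}

\section{Actions on the affine space of dimension three}\label{sec:dim3}
We assume that $p\geq3$, except in Section~\ref{sec:char2}.
We first treat the group $G=\SL_2$, and then deduce Theorem~\ref{th:A} by considering subgroups of semisimple rank one.

\subsection{Existence of a fixed point}

\begin{lemma}\label{lem:fixed}
Let $G$ act nontrivially on $X=\A^3$.
Then $X^T\simeq\A^1$, and $G$ has a fixed point $o$.
The weights of $T$ on $T_oX$ are $m,0,-m$, where $m=p^e$ or $m=2p^e$ for some $e\geq0$.
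Moreover, the action factors through $\Fr^e$.
\end{lemma}

\begin{proof}
Choose $o\in X^N$.
Since $\omega$ fixes $o$, the weights of $T$ on $T_oX$ are $m,0,-m$ for some $m\geq0$.
Every proper normal subgroup of $G(\kk)$ is central, so $T[4]$ acts nontrivially on $X$.
Lemma~\ref{lem:smooth} then gives $4\nmid m$.
By Lemma~\ref{lem:smooth} and Theorem~\ref{th:smith}, the two loci $X^T\subseteq X^{T[4]}$ are smooth connected curves, so they are equal.
For a smooth affine curve of genus $g$ with $j$ points at infinity, the group $H^1(-,\F_2)$ has dimension $2g+j-1$.
Hence $X^T\simeq\A^1$.

Let $Q=\langle T[4],\omega\rangle$ be the quaternion group of order $8$.
It has an automorphism sending $\omega$ to a generator of $T[4]$.
Since $Q$ has only one irreducible representation of dimension $2$, this automorphism is the conjugation by an element $g\in\GL_2(\kk)$.
After rescaling, we may assume that $g\in G$.
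As $g$ normalizes $Q$, we have
\[
g\cdot o\in X^Q\subseteq X^{T[4]}=X^T.
\]
Thus $o$ is fixed by the torus $g^{-1}Tg$, which contains $\omega$ and therefore differs from $T$.
The identity component of the reduced stabilizer of $o$ strictly contains $T$, so it is $B$, $\omega B\omega^{-1}$ or $G$.
It is normalized by $\omega$, so it is $G$.

The $G$-module $T_oX$ has a simple subquotient of highest weight $m$.
By Steinberg's tensor product theorem \cite[II.3.17]{Jan03}, this subquotient has dimension $\prod_j(m_j+1)$, where the $m_j$ are the digits of $m$ in base $p$.
This dimension is at most $3$, so $m=q$ or $m=2q$, with $q=p^e$.

By Lemma~\ref{lem:smooth}, the kernel $K$ of the action contains $T[q]$.
Being normal, $K$ also contains the commutators $d_an_1d_a^{-1}n_1^{-1}=n_{a^2-1}$, for all points $d_a$ of $T[q]$ with values in a $\kk$-algebra.
Since $p$ is odd, $a\mapsto a^2-1$ is an isomorphism of schemes from $\{a^q=1\}$ to $\{s^q=0\}$.
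Hence $K$ contains $U\cap\ker(\Fr^e)$ and its conjugate by $\omega$.
These two subgroup schemes and $T[q]$ generate $\ker(\Fr^e)$.
\end{proof}

\subsection{Linearization of the actions of \texorpdfstring{$\SL_2$}{SL2}}

\begin{proposition}\label{prop:SL2}
Every nontrivial action of $G$ on $X=\A^3$ is equivalent to a Frobenius twist of $V\oplus\kk$ or of $V_2$.
The equivariant automorphisms are the maps $(\xi,t)\mapsto(a\xi,bt+c)$ in the first case, and the homotheties in the second case.
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{lem:fixed}.
After factoring the action through $\Fr^e$, we may assume that $m\in\{1,2\}$.
Set $C=X^T\simeq\A^1$.
By Theorem~\ref{th:BB}, the morphism $r\colon X^+\to C$ is a line bundle on whose fibers $T$ acts with weight $m$.

Thus $X^+$ is a smooth $B$-stable surface in $\A^3$.
Its ideal is generated by an eigenvector $y$ of $B$.
The differential of $y$ at $o$ is nonzero and vanishes on the weight spaces of weights $0$ and $m$.
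Hence $y$ is $U$-invariant of $T$-degree $-m$.
Lemma~\ref{lem:covariant} gives an equivariant morphism $\pi\colon X\to V_m$ whose last coordinate is $y$.

The first coordinate $x=\pm\,y\circ\omega$ has $T$-degree $m$, so it is linear on the fibers of $r$.
Its zero set in $X^+$ is $X^+\cap\omega X^+=C$.
We therefore have an isomorphism
\begin{equation}\label{eq:Xplus}
(x,r)\colon X^+\xrightarrow{\ \sim\ }\A^1\times C.
\end{equation}

Suppose that $m=1$.
Then $\pi^{-1}(0)=C$ has codimension $2$.
By \eqref{eq:Xplus}, the $U$-invariant morphism $r$ maps $Y=\pi^{-1}(1,0)$ isomorphically onto $C$.
So $U$ acts trivially on $Y$, and $X$ is equivalent to $V\times\A^1$ by Lemma~\ref{lem:fiber}.

Suppose that $m=2$, and write $\pi=(x,z,y)$.
We have $\pi(o)=0$.
The differential $T_oX\to V_2$ is a nonzero homomorphism to a simple module of the same dimension, so it is bijective.
Hence $z|_C$ has a simple zero at $o$.
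Since $z\circ\omega=-z$, the element $\omega$ acts nontrivially on $C\simeq\A^1$, and $o$ is its only fixed point there.
The zeros of $z|_C$ form the finite $G$-stable set $\pi^{-1}(0)$, so they are fixed by $G$.
Thus $o$ is the only zero, and $z|_C\colon C\to\A^1$ is an isomorphism.

As $z$ has $T$-degree $0$, we have $z=z\circ r$ on $X^+$.
By \eqref{eq:Xplus}, the morphism $\pi$ restricts to an isomorphism from $X^+$ to the plane $\{y=0\}\subseteq V_2$.
Moreover, $X^+$ is the scheme-theoretic preimage of this plane.
Every orbit in $V_2$ meets the plane, because every binary form has a root.
Hence each fiber of $\pi$ is a reduced point.
So $\pi$ is bijective and \'etale, and is therefore an isomorphism.

An equivariant automorphism of $X$ preserves $X^+$, so it multiplies $y$ by a constant.
By the uniqueness in Lemma~\ref{lem:covariant}, it multiplies $\pi$ by the same constant.
If $m=1$, it also preserves the ring of invariants $\kk[t]$ of $V\times\A^1$.
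This proves the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{th:A}}\label{proof:A}
Assume first that $n=3$.
After dividing $H$ by the kernel of the action, we may assume that the action is faithful.
Let $S\subseteq H$ be a maximal torus, and let $S'\subseteq S$ be the corresponding maximal torus of the derived subgroup.

For each root $\alpha$, let $L_\alpha$ be the subgroup generated by $S$ and the root groups of $\pm\alpha$.
It is the product of a central torus and the image of a homomorphism $\SL_2\to H$.
A torus acting on $\A^1$ has a fixed point.
Proposition~\ref{prop:SL2} therefore gives coordinates $x_{\alpha,1},x_{\alpha,2},x_{\alpha,3}$ in which $L_\alpha$ acts linearly.
We choose them to be eigenvectors of $S$.
If $\dim S'=1$, then $H=L_\alpha$ and we are done.

Assume that $\dim S'\geq2$.
The weights $\chi_1,\chi_2,\chi_3$ of $S'$ in these coordinates are its weights on the tangent space at any point fixed by $S'$.
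Up to order, they are thus independent of $\alpha$.
They are permuted by the reflection attached to each root $\alpha$, since $L_\alpha$ acts linearly.
Their sum is therefore invariant under the Weyl group, so it is zero.
By faithfulness, they span a lattice of rank at least $2$.
Hence every relation among them is a multiple of $\chi_1+\chi_2+\chi_3=0$.

It follows that $S'$ has a unique fixed point, and that its ring of invariants is generated by $x_{\alpha,1}x_{\alpha,2}x_{\alpha,3}$.
This generator vanishes at the fixed point, so it is independent of $\alpha$ up to a scalar.
By unique factorization, the three coordinates are independent of $\alpha$, up to order and scalars.
All the groups $L_\alpha$ thus act linearly in the same coordinates, and they generate $H$.

If $n<3$, we apply the case $n=3$ to the action of $H\times\G_m$ on $\A^n\times\A^{3-n}$, where $\G_m$ acts by homotheties on the second factor.
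In linearizing coordinates, the fixed locus $\A^n\times\{0\}$ of $\G_m$ is an $H$-submodule.
\qed

\subsection{The case of characteristic \texorpdfstring{$2$}{2}}\label{sec:char2}

\begin{example}\label{ex:char2}
Assume that $p=2$.
Then the function $z$ on $V_2$ is invariant, and the origin is the only fixed point of $V_2$.
So $G$ acts without fixed point on the affine plane $\{z=1\}$; this is an instance of the affine actions of \cite{KP85}.
For a nonzero polynomial $f\in\kk[t]$, the $G$-stable hypersurface
\[
\{z=f(t)\}\subseteq V_2\times\A^1
\]
is isomorphic to $\A^3$, and its fixed points correspond to the roots of $f$.
If $f$ has no root, or at least two distinct roots, then the action is not linearizable.
\end{example}

\section{The fourfolds \texorpdfstring{$X_\lambda$}{X(lambda)}}\label{sec:dim4}
From now on, $p$ is arbitrary.
We construct the action on $X_\lambda$, identify $X_\lambda$ with $\A^4$, and compute the orbits and stabilizers.

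\subsection{Construction of the action}\label{sec:construction}
Fix $e\geq0$, $q=p^e$ and $\lambda\in\kk[t]^e$.
Set
\[
h_i=(xy)^{q-p^i},\qquad
h=\sum_{i=0}^{e-1}\lambda_i(t)h_i,\qquad
\Phi_\lambda=x^qv-y^qu+h.
\]
If $e=0$, then $h=0$.

\begin{lemma}\label{lem:invariant}
For $0\leq i<e$, the class of $h_i$ in $\kk[x,y]/(x^q,y^q)$ is $G$-invariant.
\end{lemma}

\begin{proof}
Let $r=q/p^i$.
The ideal $(x^r,y^r)$ is $G$-stable.
The part of degree $2r-2$ of the quotient ring is the line spanned by $(xy)^{r-1}$.
Since $G$ has no nontrivial character, $(xy)^{r-1}$ is invariant modulo $(x^r,y^r)$; compare \cite[\S2.3]{BT26}.
Raising this congruence to the power $p^i$ gives the result.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $R$ be a $\kk[t]$-algebra, and let $g\in G(R)$.
There are unique polynomials $\alpha_g,\beta_g\in R[x,y]$ of degree less than $q$ such that
\[
\theta_g\colon\bigl((x,y),(u,v)\bigr)\longmapsto
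\bigl(g\cdot(x,y),\ \Fr^e(g)\cdot(u+\alpha_g,v+\beta_g)\bigr)
\]
preserves $\Phi_\lambda$.
Each of them has the form $\sum_i\lambda_i(t)f_i$, where $f_i$ is homogeneous of degree $q-2p^i$ in $x,y$ and depends only on $g$.
Moreover, $\theta_{gg'}=\theta_g\theta_{g'}$ for all $g,g'\in G(R)$.
\end{lemma}

\begin{proof}
The expression $x^qv-y^qu$ is the determinant of the columns $(x^q,y^q)$ and $(u,v)$, and $\Fr^e(g)$ has determinant $1$.
Hence $\theta_g$ preserves $\Phi_\lambda$ if and only if
\begin{equation}\label{eq:lift}
x^q\beta_g-y^q\alpha_g=h-h\circ g.
\end{equation}
By Lemma~\ref{lem:invariant}, the form $h_i-h_i\circ g$, of degree $2q-2p^i$, lies in $(x^q,y^q)$.
This gives a solution of the stated shape.

If $x^q\beta=y^q\alpha$ with $\alpha,\beta$ of degree less than $q$, then each monomial of $x^q\beta$ is divisible by $x^qy^q$ and has degree less than $2q$.
So $\alpha=\beta=0$, which proves uniqueness.
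Finally, $\theta_g\theta_{g'}$ has the form required of $\theta_{gg'}$ and preserves $\Phi_\lambda$, so the two maps agree.
\end{proof}

Taking $R=\kk[G][t]$, we see that the maps $\theta_g$ define an algebraic action of $G$ on $\A^5$ for which $t$ and $\Phi_\lambda$ are invariant.

\begin{definition}
We denote by $X_\lambda$ the hypersurface $\{\Phi_\lambda=t\}\subseteq\A^5$ with this action, and by $\pi\colon X_\lambda\to V$ the equivariant projection $(x,y)$.
\end{definition}

For $e=0$, we obtain the module $V\oplus V$.

\begin{remark}
The polynomial $h$ is invariant under $N$, so $N$ acts linearly on $\A^5$, as on $V\oplus V^{(e)}\oplus\kk$.
To describe the action of $U$, put $r=q/p^i$ and expand
\[
h_i(x+sy,y)=y^{q-p^i}\bigl(x^{p^i}+s^{p^i}y^{p^i}\bigr)^{r-1}
\equiv h_i(x,y)-s^{p^i}x^{q-2p^i}y^q\pmod{y^{q+1}}.
\]
By \eqref{eq:lift}, we get $\beta_{n_s}=0$ and $\alpha_{n_s}=(h\circ n_s-h)/y^q$.
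In particular,
\begin{equation}\label{eq:U}
n_s\cdot(x,0,u,v,t)=\Bigl(x,\ 0,\ u+s^qv-\sum_{i=0}^{e-1}\lambda_i(t)s^{p^i}x^{q-2p^i},\ v,\ t\Bigr).
\end{equation}
\end{remark}

\subsection{The isomorphism with \texorpdfstring{$\A^4$}{A4}}
In the rest of this section, we assume that $e\geq1$.
The following argument is of the type used by Russell in~\cite{Rus76}: we solve the equation of $X_\lambda$ for $t$ modulo $x^q$.

\begin{proposition}\label{prop:A4}
There is a function $w\in\kk[X_\lambda]$ such that $(x,y,u,w)\colon X_\lambda\to\A^4$ is an isomorphism.
\end{proposition}

\begin{proof}
We view $h=h(t)$ as a polynomial in $t$ over $\kk[x,y]$.
Its coefficients are divisible by $\eta=(xy)^{q-q/p}$, and $\eta^2$ is divisible by $x^q$.
Hence, for elements $t_1,t_2$ of any $\kk[x,y]$-algebra,
\begin{equation}\label{eq:congruence}
t_1\equiv t_2\pmod{(\eta,x^q)}\quad\Longrightarrow\quad h(t_1)\equiv h(t_2)\pmod{x^q}.
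\end{equation}
Set $t_0=-y^qu+h(-y^qu)\in\kk[x,y,u]$.
The equation of $X_\lambda$ reads
\[
x^qv=t+y^qu-h(t).
\]
The polynomial $\Phi_\lambda-t$ is not divisible by $x$, so $x$ is not a zero divisor in $\kk[X_\lambda]$.
In this ring, \eqref{eq:congruence} applies to $t$ and $-y^qu$, and gives $t\equiv t_0\pmod{x^q}$.
Thus $w=(t-t_0)/x^q$ is a regular function on $X_\lambda$.

Conversely, in the polynomial ring $\kk[x,y,u,w]$, define $t=t_0+x^qw$.
By \eqref{eq:congruence}, the element
\[
t+y^qu-h(t)=x^qw+h(-y^qu)-h(t)
\]
is divisible by $x^q$; let $v$ be the quotient.
This defines a morphism $\A^4\to X_\lambda$.
The two morphisms are mutually inverse after inverting $x$, and hence everywhere.
\end{proof}

\begin{remark}
The functions $x,y,u,w$ have $T$-degrees $1,-1,q,-q$.
So $T$ acts linearly in these coordinates, and the obstruction in Theorem~\ref{th:B} does not come from the torus.
\end{remark}

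\subsection{Orbits, stabilizers and fixed points}
The invariant morphism $t\colon X_\lambda\to\A^1$ has the section $\sigma\colon\tau\mapsto(1,0,0,\tau,\tau)$.

\begin{proposition}\label{prop:orbits}
Let $\tau\in\kk^*$.
\begin{enumerate}
\item\label{O1} The fiber $t^{-1}(\tau)\subseteq X_\lambda$ is the orbit of $\sigma(\tau)$.
\item\label{O2} The stabilizer of a point $(a,0,u,v,\tau)\in X_\lambda$ is the subgroup scheme of $U$, of order $q$, given by
\[
s^q=\sum_{i=0}^{e-1}a^{2(q-p^i)}\,\frac{\lambda_i(\tau)}{\tau}\,s^{p^i}.
\]
\item\label{O3} A point of $X_\lambda$ fixed by a nontrivial subgroup scheme of $U$ satisfies $y=0$.
\item\label{O4} We have $\kk[X_\lambda]^G=\kk[t]$ and $\kk(X_\lambda)^G=\kk(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $t=\Phi_\lambda$ vanishes on $\pi^{-1}(0)$.
So $\pi$ maps $t^{-1}(\tau)$ to the orbit $V\setminus\{0\}$.
The stabilizer of $(a,0)\in V\setminus\{0\}$ is $U$.
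The fiber of $t^{-1}(\tau)$ over this point is the line with coordinate $u$, on which $v=\tau/a^q$.
By \eqref{eq:U}, the element $n_s$ acts on this line as the translation by
\[
\tau a^{-q}s^q-\sum_i\lambda_i(\tau)a^{q-2p^i}s^{p^i}.
\]
This polynomial in $s$ has degree $q$, which gives \eqref{O1} and \eqref{O2}.
Assertion \eqref{O3} follows from $n_s\cdot(x,y)=(x+sy,y)$.

The domain of definition of an invariant rational function $f$ is $G$-stable, so it meets the image of $\sigma$ by \eqref{O1}.
Then $f=f\circ\sigma\circ t$ on a dense open subset, which proves \eqref{O4}.
\end{proof}

The origin $o\in\A^5$ is the only point of $X_\lambda$ fixed by $T$.

\begin{lemma}\label{lem:tangent}
\leavevmode
\begin{enumerate}
\item If $p\geq3$ or $\lambda(0)=0$, then $G$ fixes $o$.
\item Assume that $G$ fixes $o$, and that $q\neq3$ or $\lambda(0)=0$.
Then $T_oX_\lambda\simeq V\oplus V^{(e)}$.
\item If $q=3$, then $X_{\lambda(0)}$ is a $G$-module, isomorphic to $T_oX_\lambda$.
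\end{enumerate}
\end{lemma}

\begin{proof}
The function $t=\Phi_\lambda$ lies in the square of the maximal ideal of $o$, so $x,y,u,v$ give coordinates on $T_oX_\lambda$.
Modulo this square, $\alpha_g$ and $\beta_g$ have the form $\sum_i\lambda_i(0)f_i$, with $f_i$ homogeneous of degree $q-2p^i$ (Lemma~\ref{lem:lift}).
This degree is $0$ only if $p=2$, and it is $1$ only if $q=3$.
This proves (1) and (2).

If $q=3$, then $x,y,u,v$ are global coordinates on $X_{\lambda(0)}$.
The action in these coordinates is linear, and is given by the same formulas as the action on $T_oX_\lambda$.
\end{proof}

\section{Classification and non-linearizability results}\label{sec:classification}
We first determine when two of the varieties $X_\lambda$ are equivalent or birationally equivalent.
We then prove the remaining statements of the introduction.

\subsection{Equivariant maps between the fourfolds \texorpdfstring{$X_\lambda$}{X(lambda)}}

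\begin{proposition}\label{prop:equivalence}
Assertions \eqref{C1} and \eqref{C2} of Theorem~$\ref{th:C}$ hold.
\end{proposition}

\begin{proof}
Assume that $e=e'$ and that \eqref{eq:relation} holds.
Set $b=\gamma(t)/(ta^q)$, and consider the birational map
\[
\psi\colon\A^5\dashrightarrow\A^5,\qquad(x,y,u,v,t)\longmapsto(ax,ay,bu,bv,\gamma(t)).
\]
By \eqref{eq:relation}, we have $\Phi_\mu\circ\psi=\frac{\gamma(t)}{t}\Phi_\lambda$.
Hence $\psi$ restricts to a birational map $X_\lambda\dashrightarrow X_\mu$.
Let $\theta_g$ be the automorphism attached to $\mu$ and $g\in G$.
Then $\psi^{-1}\theta_g\psi$ preserves $\Phi_\lambda$ and has the form described in Lemma~\ref{lem:lift}, with $R=\kk(t)$.
By the uniqueness in that lemma, $\psi$ is equivariant.
If $a\in\kk^*$ and $\gamma(t)=ct$, then $\psi$ is an isomorphism.
This proves that both conditions are sufficient.

Let $\varphi\colon X_\lambda\dashrightarrow X_\mu$ be an equivariant birational map.
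By Proposition~\ref{prop:orbits}\eqref{O4}, we have $\varphi^*t=\gamma(t)$ for some $\gamma\in\PGL_2(\kk)$.
The map $\varphi$ is an isomorphism between dense $G$-stable open subsets, and the first of them contains $\sigma(\tau)$ for all but finitely many $\tau$.
For such $\tau$, the points $\sigma(\tau)$ and $\varphi(\sigma(\tau))$ have the same stabilizer.
By Proposition~\ref{prop:orbits}\eqref{O3}, there is a rational function $a\in\kk(t)$ such that
\[
\varphi(\sigma(\tau))=(a(\tau),0,*,*,\gamma(\tau)).
\]
The equation of $X_\mu$ shows that $a\neq0$.
A finite subscheme of $\A^1$ has a unique monic equation.
Comparing the two stabilizers by means of Proposition~\ref{prop:orbits}\eqref{O2}, we obtain $e=e'$ and \eqref{eq:relation}.

Finally, let $\varphi\colon X_\lambda\times\A^m\to X_\mu\times\A^m$ be an equivariant isomorphism, and let $z=(z_1,\ldots,z_m)$ be coordinates on $\A^m$.
On both sides, the ring of invariants is $\kk[t,z]$.
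The invariants that vanish on the $T$-fixed locus $\{o\}\times\A^m$ form the ideal $(t)$.
Hence $\varphi^*t=ct$ for some $c\in\kk^*$.

As before, $\pi(\varphi(\sigma(\tau),z))=(a(\tau,z),0)$, where now $a\in\kk[t,z]$.
The equivariant morphisms $\pi\circ\varphi$ and $a\cdot\pi$ agree on $\sigma(\A^1)\times\A^m$, hence everywhere.
So $\varphi^*x=ax$.
The function $x$ is irreducible by Proposition~\ref{prop:A4}, so $a\in\kk^*$.
The same comparison of stabilizers concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:B}}\label{proof:B}
Assertions \eqref{B1} and \eqref{B2} follow from Proposition~\ref{prop:A4} and Lemma~\ref{lem:tangent}.

Under the assumptions of \eqref{B4}, suppose that there is an equivariant isomorphism $\varphi\colon X_\lambda\times W\to M$, where $W$ and $M$ are $G$-modules.
Then $X_\lambda$ has a $G$-fixed point, which must be $o$.
By Lemma~\ref{lem:tangent}, we have $T_oX_\lambda\simeq V\oplus V^{(e)}$.
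After translating by a fixed vector, we may assume that $\varphi(o,0)=0$.
The differential of $\varphi$ at $(o,0)$ identifies $M$ with $V\oplus V^{(e)}\oplus W$.
Restricting $\varphi$ to $X_\lambda\times\{0\}$ and projecting, we obtain an equivariant morphism
\[
\rho\colon X_\lambda\longrightarrow V^{(e)}
\]
whose differential at $o$ is surjective.

Since $\lambda\neq0$, for general $\tau$ the equation of the stabilizer of $\sigma(\tau)$ has a root $s\in\kk^*$.
The corresponding element $n_s$ fixes $\rho(\sigma(\tau))$, and it acts on $V^{(e)}$ by $(u,v)\mapsto(u+s^qv,v)$.
Hence $\rho(\sigma(\tau))=(b(\tau),0)$ for some $b\in\kk[t]$.
By equivariance and Proposition~\ref{prop:orbits}\eqref{O1},
\[
\rho=b(t)\,(x^q,y^q).
\]
The differential of this morphism at $o$ is zero.
This contradiction proves \eqref{B4}.

For $q\neq3$, assertion \eqref{B3} follows from \eqref{B4}.
For $q=3$, the variety $X_\lambda$ is linearizable if and only if it is equivalent to its tangent representation $X_{\lambda(0)}$ (Lemma~\ref{lem:tangent}).
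By Proposition~\ref{prop:equivalence}, this happens exactly when $\lambda$ is constant.
\qed

\subsection{Proof of Theorem~\ref{th:C}}\label{proof:C}
We need the following results on affine surfaces, which are valid in characteristic $p$.

\begin{theorem}\label{th:surfaces}
Let $Y$ be an affine surface.
\begin{enumerate}
\item\label{S1} \textup{(\cite{Rus81})} If $Y\times\A^m\simeq\A^{m+2}$ for some $m$, then $Y\simeq\A^2$.
\item\label{S2} \textup{(\cite{Miy75})} If $\kk[Y]$ is factorial, $\kk[Y]^*=\kk^*$, and $Y$ has a nontrivial $\G_a$-action, then $Y\simeq\A^2$.
\item\label{S3} \textup{(\cite{Miy71})} In suitable coordinates $(u,t)$, every $\G_a$-action on $\A^2$ has the form
$s\cdot(u,t)=\bigl(u+\sum_if_i(t)s^{p^i},\,t\bigr)$, with $f_i\in\kk[t]$.
\end{enumerate}
\end{theorem}

Each variety listed in Theorem~\ref{th:C} has a non-constant equivariant morphism to $V$.
By Proposition~\ref{prop:equivalence}, it only remains to prove that the list is complete.

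Let $G$ act on $X=\A^4$, and let $\pi=(x,y)\colon X\to V$ be a non-constant equivariant morphism.
Then $y\neq0$.
Since $B$ is connected, the irreducible factors of $y$ are eigenvectors of $B$.
Their $T$-degrees are at most $0$ by Lemma~\ref{lem:covariant}, and they add up to $-1$.
So one factor has $T$-degree $-1$.
Replacing $\pi$ by the morphism attached to this factor, we may assume that $y$, and hence $x$, is irreducible.
As $x$ and $y$ are not proportional, $\pi^{-1}(0)$ has codimension at least $2$.

Set $Y=\pi^{-1}(1,0)$.
By Lemma~\ref{lem:fiber}, we have $\kk[X][x^{-1}]\simeq\kk[Y][x^{\pm1},y]$.
This ring is factorial, and its group of units is $\kk^*\cdot x^{\Z}$.
Hence $Y$ is a factorial affine surface with $\kk[Y]^*=\kk^*$.

If $U$ acts trivially on $Y$, then $X$ is equivalent to $V\times Y$.
By Theorem~\ref{th:surfaces}\eqref{S1}, it is equivalent to $V\oplus\kk^2$.

Otherwise, Theorem~\ref{th:surfaces}\eqref{S2} and \eqref{S3} give coordinates $(u,t)$ on $Y$ in which
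\begin{equation}\label{eq:Y}
n_s\cdot(u,t)=\Bigl(u+c(t)s^q-\sum_{i=0}^{e-1}\lambda_i(t)s^{p^i},\ t\Bigr),
\end{equation}
for some $e\geq0$, $q=p^e$, $\lambda\in\kk[t]^e$ and $0\neq c\in\kk[t]$.
Consider the $G$-stable hypersurface
\[
X'=\{\Phi_\lambda=c(t)\}\subseteq\A^5,
\]
with the action of Section~\ref{sec:construction}.
By \eqref{eq:U}, its fiber over $(1,0)\in V$ is the plane with the action \eqref{eq:Y}.
So the open subset $(x,y)\neq(0,0)$ of $X'$ is $G\times^UY$, which is smooth and irreducible.
Its complement $\{x=y=c(t)=0\}$ has dimension at most $2$.
Thus $X'$ is irreducible, and it is normal by Serre's criterion.
Lemma~\ref{lem:fiber} shows that $X$ is equivalent to $X'$.

The $T$-fixed points of $X'$ are the points $(0,0,0,0,\tau)$ with $c(\tau)=0$.
Since $X^T$ is nonempty and connected, $c$ has exactly one root.
Since $X'$ is smooth and $\Phi_\lambda\in(x,y,u,v)^2$, this root is simple.
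Hence $c$ has degree $1$.
Taking $c(t)$ as the new coordinate $t$, we find that $X$ is equivalent to $V\oplus V$ if $e=0$, and to some $X_\mu$ with $\mu\in\kk[t]^e$ if $e\geq1$.
\qed

\subsection{Proof of Corollary~\ref{cor:D}}\label{proof:D}
For $p\geq3$, assertion \eqref{D1} follows from Theorems~\ref{th:A} and~\ref{th:B}.
For $p=2$, it follows from Example~\ref{ex:char2}, because a connected semisimple group acts trivially on $\A^1$.

For \eqref{D2}, take $e=2$ and $\lambda=(t^2,t)$.
For $\tau\neq0$, the stabilizer of $\sigma(\tau)$ is given by
\[
s^{p^2}=s^p+\tau s.
\]
This equation is separable, so the stabilizer is isomorphic to $(\Z/p\Z)^2$.
Suppose that the stabilizers for $\tau$ and $\tau'$ are conjugate.
Then some point of $t^{-1}(\tau')$ has the same stabilizer as $\sigma(\tau)$.
Proposition~\ref{prop:orbits} gives $a\in\kk^*$ with
\[
a^{2p(p-1)}=1\qquad\text{and}\qquad\tau=a^{2(p^2-1)}\tau'.
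\]
The first equality implies that $a^{2(p-1)}=1$, and the second then gives $\tau=\tau'$.

Suppose that $X_\lambda$ is birationally equivalent to a $G$-module $W$.
Then $W$ has dimension $4$, its general orbits have dimension $3$, and $\kk(W)^G\neq\kk$.
Since $\kk[W]$ is factorial and $G$ is connected without nontrivial characters, $W$ has a non-constant homogeneous invariant polynomial.
It follows that $G\times\G_m$ has a dense orbit in $W$, where $\G_m$ acts by homotheties.
All points of this orbit have conjugate stabilizers in $G$, which contradicts the previous paragraph.
\qed

\end{document}
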